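\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wt}[1]{\langle#1\rangle}
\newcommand{\csub}{\subset\subset}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\Gen}{{\mathcal G}}
\newcommand{\GenR}{\widetilde\R}
\newcommand{\GS}{\Gen_\Sch(\R^d)}
\newcommand{\GSinf}{\Gen_\Sch^\infty(\R^d)}
\newcommand{\Gss}{\Gen_{ss}(\GenR^d)}
\newcommand{\FGss}{\widehat\Gen_{ss}(\GenR^d)}
\newcommand{\ES}{{\mathcal E}_\Sch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title{Short proofs of pointwise characterizations in Colombeau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
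\maketitle

\begin{abstract}
We give short, self-contained proofs of three theorems of H.~Vernaeve. The first describes $\GSinf$ by the vanishing of a generalized function and of its Fourier transform at the points of fast scale. The second describes equality in the sense of generalized tempered distributions, for slow scale supported generalized functions, by the values of the Fourier transform at the points of slow scale. The third is the identity $\dot\Gen^\infty(\Omega)=\Gen^\infty(\Omega)$. The tools are Taylor's formula, Fourier inversion and the Banach--Steinhaus theorem. As a by-product, we disprove a conjecture that accompanies the second theorem.
\end{abstract}

\section{Introduction}
A Colombeau generalized function \cite{GKOS} is a class of nets of smooth functions, and it is determined by its values at generalized points \cite{OK}. One may therefore ask which of its properties can be read off from these values. Pointwise notions of regularity were introduced in \cite{DPS,OPS}, and equality in the sense of generalized distributions was studied in \cite{PSV,Vhom}. In \cite{V}, Vernaeve obtained the three characterizations listed in the abstract, which are the main results of that paper.

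In this note we prove all three in full generality, without using any result of \cite{V}. The simplification comes from the order of the choices. We first fix the seminorm that has to be estimated, and only then choose a radius $\eps^{-\delta}$ or a step length $\eps^{\delta}$, with $\delta$ so small that a single power of $\eps$ is lost. Thus we never need one slow scale radius that serves all seminorms at once, nor the diagonal constructions that produce it.

In section \ref{sec_fast}, we characterize $\GSinf$ (Theorem \ref{thm_A}, which is \cite[Thm.~3.13]{V}). The original proof rests on a choice of representatives with uniform estimates, a description of $\GS$ by estimates on shells, and a chain of eight equivalent conditions \cite[Lemma~3.6, Prop.~3.9, Thm.~3.12]{V}. We replace these by one multiplication with a cut-off function $\chi(\eps x)$. The concluding Fourier estimates are essentially those of \cite{V}. Related descriptions of $\GSinf$ by growth conditions, modelled on the description of $\Sch(\R^d)$ in \cite{CCK}, are given in \cite{BS}.

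In section \ref{sec_weak}, we treat equality in the sense of generalized tempered distributions (Theorem \ref{thm_B}, which is \cite[Thm.~4.6]{V}). The use of uniform boundedness, and of truncated exponentials as test functions, is due to \cite[\S\S3--4]{Vhom}, which builds on a Baire argument in \cite{PSV}. The proof in \cite{V} extends the equality to test functions in $\GSinf$ and then to a still larger algebra, by means of the first theorem. We insert one explicit test function into the Banach--Steinhaus inequality. The same inequality shows that the sufficient condition of \cite[Thm.~4.4]{V} is always necessary, contrary to \cite[Conj.~4.5]{V} (Theorem \ref{thm_conj}).

In section \ref{sec_reg}, we show that $\dot\Gen^\infty(\Omega)=\Gen^\infty(\Omega)$ (Theorem \ref{thm_C}, which is \cite[Thm.~5.8]{V}). In \cite{V}, and for a related result in \cite[\S3]{Vtop}, a second order inequality going back to Landau \cite{Landau} is used to prove a convexity property of the growth exponents of the derivatives, from which a contradiction is derived. We apply the classical inequality of higher order once, and obtain the required bound directly.

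\section{Preliminaries}
Throughout, $\Omega\subseteq\R^d$ is open, $\eps\in(0,1)$, and the symbol $O$ refers to $\eps\to0$. The letter $C$ denotes constants independent of $\eps$. A net of numbers is \emph{moderate} if it is $O(\eps^{-N})$ for some $N\in\N$, and \emph{negligible} if it is $O(\eps^m)$ for every $m\in\N$. We write
\[
\wt x=1+\abs x,\qquad \norm f_A=\sup_{A}\abs f,\qquad \norm f=\norm f_{\R^d},\qquad
p_k(f)=\max_{\abs\beta\le k}\norm{\wt x^k\partial^\beta f}.
\]
We fix $\chi\in C^\infty(\R^d)$ with $\chi(x)=1$ for $\abs x\le1$ and $\chi(x)=0$ for $\abs x\ge2$.

Each of the following algebras consists of the nets $(u_\eps)_\eps$ of smooth functions for which the listed quantities are moderate, modulo the nets for which they are negligible:
\[
\begin{array}{lll}
\Gen(\Omega):&\norm{\partial^\beta u_\eps}_K&(K\csub\Omega,\ \beta\in\N^d),\\[2pt]
\Gen(\GenR^d):&\norm{\partial^\beta u_\eps}_{\{\abs x\le\eps^{-m}\}}&(m\in\N,\ \beta\in\N^d),\\[2pt]
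\GS:&p_k(u_\eps)&(k\in\N;\text{ here }u_\eps\in\Sch(\R^d)).
\end{array}
\]
The moderate nets of the last line form the set $\ES$, and elements of $\GS$ are always represented by nets in $\ES$. The subalgebra $\GSinf$ is defined by the existence of one $N$ with $p_k(u_\eps)=O(\eps^{-N})$ for all $k$.

The natural map $\GS\to\Gen(\GenR^d)$ is injective, and we regard it as an inclusion. Indeed, if $(u_\eps)_\eps\in\ES$ represents $0$ in $\Gen(\GenR^d)$ and $\abs\beta\le k$, then $\wt x^k\abs{\partial^\beta u_\eps}$ is uniformly negligible for $\abs x\le\eps^{-m}$, and is at most $\eps^m p_{k+1}(u_\eps)$ elsewhere; and $m$ is arbitrary.

The Fourier transform $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$ is a topological automorphism of $\Sch(\R^d)$. Applied for each $\eps$, it therefore maps $\GS$ and $\GSinf$ bijectively onto themselves.

A \emph{generalized point} $\tilde x\in\GenR^d$ is a moderate net $(x_\eps)_\eps$ in $\R^d$ modulo negligible nets. It is of \emph{slow scale} ($\tilde x\in\GenR^d_{ss}$) if $\abs{x_\eps}=O(\eps^{-a})$ for every $a>0$. It is of \emph{fast scale} ($\tilde x\in\GenR^d_{fs}$) if there is $a>0$ with $\abs{x_\eps}\ge\eps^{-a}$ for small $\eps$. For $u\in\Gen(\GenR^d)$, the equality $u(\tilde x)=0$ means that $u_\eps(x_\eps)$ is negligible. For $u\in\GS$ and $\phi\in\Sch(\R^d)$, the equality $\int u\phi=0$ means that $\int u_\eps\phi$ is negligible. Neither depends on the representatives.

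The following inequality of Landau type is classical. For $n=2$, it underlies \cite[Thm.~1.2.3]{GKOS}.

\begin{lemma}\label{lem_Landau}
Let $\abs\alpha<n$. There is a constant $C=C(d,n)$ such that, for every $f$ smooth near a closed ball $B$ with centre $x$ and radius $h$,
\[
h^{\abs\alpha}\abs{\partial^\alpha f(x)}\le C\Big(\norm f_B+h^n\max_{\abs\gamma=n}\norm{\partial^\gamma f}_B\Big).
\]
\end{lemma}
\begin{proof}
Let $P$ be the Taylor polynomial of order $n-1$ of $y\mapsto f(x+hy)$ at $0$. By Taylor's formula, $\sup_{\abs y\le1}\abs{P(y)}$ is bounded by an expression of the form on the right. The left-hand side is $\abs{\partial^\alpha P(0)}$. This is at most a constant times $\sup_{\abs y\le1}\abs{P(y)}$, because the latter is a norm on the finite-dimensional space of polynomials of degree less than $n$.
\end{proof}

\section{Slow scale support and the algebra $\GSinf$}\label{sec_fast}
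\begin{df}[\cite{V}]
$\Gss$ is the set of $u\in\Gen(\GenR^d)$ with $u(\tilde x)=0$ for all $\tilde x\in\GenR^d_{fs}$. Its elements are called \emph{slow scale supported}.
\end{df}

\begin{prop}\label{prop_ss}
For $u\in\Gen(\GenR^d)$, the following are equivalent:
\begin{enumerate}
\item $u\in\Gss$;
\item $u\in\GS$, and $\norm{\wt x^k\partial^\beta u_\eps}_{\{\abs x\ge\eps^{-\delta}\}}$ is negligible for all $k$, $\beta$ and $\delta>0$;
\item $u\in\GS$, and there is $N$ such that $\norm{\wt x^ku_\eps}=O(\eps^{-N})$ for all $k$.
\end{enumerate}
If they hold, then for all $k$ and $\beta$,
\begin{equation}\label{eq_weight}
\norm{\wt x^k\partial^\beta u_\eps}=O\big(\eps^{-1}(1+\norm{\partial^\beta u_\eps})\big).
\end{equation}
\end{prop}
\begin{proof}
Conditions (2) and (3) do not depend on the representative in $\ES$.

$(1)\Rightarrow(2)$: let $(v_\eps)_\eps$ represent $u$ in $\Gen(\GenR^d)$, and consider the shells $A=\{\eps^{-\delta}\le\abs x\le\eps^{-m}\}$, where $0<\delta\le m$. Points at which $\abs{v_\eps}$ is maximal on $A$ form a point of fast scale. So $\norm{v_\eps}_A$ is negligible for every shell. For small $\eps$, all points within distance $1$ of $A$ lie in the shell $A'$ with parameters $\delta/2$ and $m+1$. Lemma \ref{lem_Landau} with $n=\abs\beta+1$ and $h=\eps^q$ gives
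\[
\norm{\partial^\beta v_\eps}_A=O\big(\eps^{-q\abs\beta}\norm{v_\eps}_{A'}+\eps^{q-N}\big),
\]
where $N$ does not depend on $q\in\N$. Hence all derivatives of $v_\eps$ are negligible on every shell, and $u_\eps(x)=\chi(\eps x)v_\eps(x)$ also represents $u$. This net is supported in $\{\abs x\le2/\eps\}$, where every weight $\wt x^k$ is moderate. So it belongs to $\ES$ and satisfies (2).

$(2)\Rightarrow(3)$: for $\delta=1/(k+1)$, we have $\wt x^k=O(\eps^{-1})$ on $\{\abs x\le\eps^{-\delta}\}$. Together with (2), this proves \eqref{eq_weight}. The case $\beta=0$ gives (3).

$(3)\Rightarrow(1)$: if $\abs{x_\eps}\ge\eps^{-a}$ for small $\eps$, then $u_\eps(x_\eps)=O(\eps^{ak-N})$ for all $k$.
\end{proof}

In particular, every $u\in\Gss$ has a Fourier transform. Let $\FGss$ be the set of these transforms. As $\Gss$ is invariant under $x\mapsto-x$, an element $u\in\GS$ lies in $\FGss$ iff $\widehat u\in\Gss$.

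\begin{thm}\label{thm_A}\leavevmode
\begin{enumerate}
\item $\GSinf=\Gss\cap\FGss$. That is, $u\in\Gen(\GenR^d)$ belongs to $\GSinf$ iff $u(\tilde x)=\widehat u(\tilde x)=0$ for all $\tilde x\in\GenR^d_{fs}$.
\item $\FGss$ is a differential subalgebra of $\GS$. It consists of the $u\in\GS$ for which
\begin{equation}\label{eq_spectrum}
(\forall\alpha\in\N^d)(\exists N\in\N)(\forall\beta\in\N^d)\ \big(\norm{x^\alpha\partial^\beta u_\eps}=O(\eps^{-N})\big).
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
(1) If $u\in\GSinf$, then $u$ and $\widehat u$ satisfy Proposition \ref{prop_ss}(3). Conversely, let $u,\widehat u\in\Gss$. By Fourier inversion and Proposition \ref{prop_ss}(3) for $\widehat u$,
\[
\norm{\partial^\beta u_\eps}\le C\norm{\wt\xi^{\abs\beta+d+1}\widehat u_\eps}=O(\eps^{-N}),
\]
with $N$ independent of $\beta$. By \eqref{eq_weight} for $u$, $p_k(u_\eps)=O(\eps^{-N-1})$ for all $k$.

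(2) If $u=\widehat v$ with $v\in\Gss$, then
\[
\norm{x^\alpha\partial^\beta u_\eps}\le\int\abs{\partial^\alpha(y^\beta v_\eps)}\,dy\le C\max_{\gamma\le\alpha}\norm{\wt y^{\abs\beta+d+1}\partial^\gamma v_\eps},
\]
and \eqref{eq_weight} for $v$ yields \eqref{eq_spectrum}. Conversely, \eqref{eq_spectrum} implies $\norm{\xi^\beta\widehat u_\eps}\le C\norm{\wt x^{d+1}\partial^\beta u_\eps}=O(\eps^{-N})$ with $N$ independent of $\beta$, so $\widehat u$ satisfies Proposition \ref{prop_ss}(3). Finally, \eqref{eq_spectrum} is preserved by linear combinations, by derivatives and, by Leibniz's rule, by products.
\end{proof}

\section{Equality as generalized tempered distributions}\label{sec_weak}
By linearity, it suffices to decide when $\int u\phi=0$ for all $\phi\in\Sch(\R^d)$. Suppose that $u\in\GS$ has this property, and fix $m\in\N$ and a sequence $\eps_j\to0$. The continuous functionals $\phi\mapsto\eps_j^{-m}\int u_{\eps_j}\phi$ on the Fr\'echet space $\Sch(\R^d)$ are pointwise bounded. By the Banach--Steinhaus theorem \cite[Thm.~2.6]{Rudin}, they are equicontinuous: there are $C$ and $k\ge1$ such that
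\begin{equation}\label{eq_BS}
\Big|\int u_\eps\phi\Big|\le C\eps^mp_k(\phi)\qquad\text{for all }\phi\in\Sch(\R^d)\text{ and }\eps\in\{\eps_j:j\in\N\}.
\end{equation}
Note also that a net is $O(\eps^{m-1})$ as soon as it is so along every sequence $\eps_j\to0$.

\begin{lemma}\label{lem_slow}
Let $u\in\GS$. If $u$ or $\widehat u$ vanishes at all points of $\GenR^d_{ss}$, then $\int u\phi=0$ for all $\phi\in\Sch(\R^d)$.
\end{lemma}
\begin{proof}
Since $\int\widehat u\phi=\int u\widehat\phi$, we need only consider the case where $u$ vanishes on $\GenR^d_{ss}$. Suppose that $\abs{\int u_\eps\phi}>\eps^m$ for $\eps$ in a sequence tending to $0$. As $\wt x^{-d-1}$ is integrable, there are $c>0$ and, for these $\eps$, points $x_\eps$ with $\abs{u_\eps(x_\eps)\phi(x_\eps)}\ge c\,\eps^m\wt{x_\eps}^{-d-1}$. The rapid decrease of $\phi$ gives, along the sequence,
\[
\eps^m\wt{x_\eps}^k\le C_k\abs{u_\eps(x_\eps)}\qquad\text{for every }k\in\N.
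\]
Put $x_\eps=0$ for the other $\eps$. Since $\norm{u_\eps}$ is moderate and $k$ is arbitrary, $(x_\eps)_\eps$ defines a point $\tilde x$ of slow scale. The case $k=0$ shows that $u(\tilde x)\ne0$, a contradiction.
\end{proof}

\begin{thm}\label{thm_B}\leavevmode
\begin{enumerate}
\item Let $u\in\Gss$. Then $\int u\phi=0$ for all $\phi\in\Sch(\R^d)$ iff $\widehat u(\tilde\xi)=0$ for all $\tilde\xi\in\GenR^d_{ss}$.
\item Let $u\in\FGss$. Then $\int u\phi=0$ for all $\phi\in\Sch(\R^d)$ iff $u(\tilde x)=0$ for all $\tilde x\in\GenR^d_{ss}$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Leftarrow$: this is contained in Lemma \ref{lem_slow}.

$\Rightarrow$: let $(\xi_\eps)_\eps$ be of slow scale. Fix $m$ and $\eps_j\to0$, take $k$ from \eqref{eq_BS}, and set
\[
\delta=\frac1{2k},\qquad\phi_\eps(x)=\chi(\eps^\delta x)\,e^{-ix\cdot\xi_\eps}.
\]
Then $p_k(\phi_\eps)=O(\eps^{-k\delta}\wt{\xi_\eps}^k)=O(\eps^{-1})$. Moreover, $\widehat u_\eps(\xi_\eps)-\int u_\eps\phi_\eps$ is bounded by $C\int_{\abs x\ge\eps^{-\delta}}\abs{u_\eps}$, which is negligible by Proposition \ref{prop_ss}(2). So \eqref{eq_BS} gives $\widehat u_\eps(\xi_\eps)=O(\eps^{m-1})$ along $(\eps_j)_j$. As $m$ and the sequence are arbitrary, $\widehat u(\tilde\xi)=0$.

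(2) Write $u=\widehat v$ with $v\in\Gss$. Since $\int u\phi=\int v\widehat\phi$, the claim is part (1) for $v$.
\end{proof}

The next result, which is not used elsewhere in this note, removes the hypothesis on $u$. It disproves \cite[Conj.~4.5]{V}; its easy direction is \cite[Thm.~4.4]{V}. The proof uses the inversion formula for the short-time Fourier transform (see \cite{Groechenig}).

\begin{thm}\label{thm_conj}
Let $u\in\GS$. Then $\int u\phi=0$ for all $\phi\in\Sch(\R^d)$ iff $u=v+w$ for some $v,w\in\GS$ with $v(\tilde x)=\widehat w(\tilde x)=0$ for all $\tilde x\in\GenR^d_{ss}$.
\end{thm}
\begin{proof}
$\Leftarrow$: apply Lemma \ref{lem_slow} to $v$ and to $w$.

$\Rightarrow$: take a real $g\in\Sch(\R^d)$ with $\int g^2=(2\pi)^{-d}$. Put $g_{y,\eta}(x)=g(x-y)e^{ix\cdot\eta}$ and $V_\eps(y,\eta)=\int u_\eps\overline{g_{y,\eta}}$. Fourier inversion in $\eta$, followed by integration in $y$, gives
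\[
u_\eps=\iint V_\eps(y,\eta)\,g_{y,\eta}\,d\eta\,dy.
\]
Let $v_\eps$ and $w_\eps$ be the parts of this integral over $\abs\eta\le\abs y$ and over $\abs\eta>\abs y$, respectively. Integration by parts and the inequality $\wt y\le\wt x\wt{x-y}$ show that, for every $k$,
\[
p_k(g_{y,\eta})\le C\wt y^k\wt\eta^k,\qquad \wt y^k\wt\eta^k\abs{V_\eps(y,\eta)}\le Cp_k(u_\eps).
\]
Hence $(v_\eps)_\eps$ and $(w_\eps)_\eps$ belong to $\ES$.

Now fix $m$ and $\eps_j\to0$, and take $k$ from \eqref{eq_BS}. Along the sequence, $\abs{V_\eps(y,\eta)}\le C\eps^m\wt y^k\wt\eta^k$. Integrating first in the smaller of the two variables, and using $\abs{\widehat{g_{y,\eta}}(\xi)}=\abs{\widehat g(\xi-\eta)}$, we get
\begin{align*}
\abs{v_\eps(x)}&\le C\eps^m\int\wt y^{2k+d}\abs{g(x-y)}\,dy\le C'\eps^m\wt x^{2k+d},\\
\abs{\widehat w_\eps(\xi)}&\le C\eps^m\int\wt\eta^{2k+d}\abs{\widehat g(\xi-\eta)}\,d\eta\le C'\eps^m\wt\xi^{2k+d}.
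\end{align*}
At a point of slow scale, both bounds are $O(\eps^{m-1})$. Again, $m$ and the sequence are arbitrary.
\end{proof}

\section{Pointwise and local $\Gen^\infty$-regularity}\label{sec_reg}
\begin{df}[cf.\ \cite{DPS,OPS,V}]
Let $u\in\Gen(\Omega)$.
\begin{enumerate}
\item $u\in\Gen^\infty(\Omega)$ if for each $K\csub\Omega$ there is $N$ such that $\norm{\partial^\alpha u_\eps}_K=O(\eps^{-N})$ for all $\alpha$.
\item $u\in\dot\Gen^\infty(\Omega)$ if for each $x_0\in\Omega$ there is $N$ such that, for each $\alpha$, $\norm{\partial^\alpha u_\eps}_V=O(\eps^{-N})$ on some neighbourhood $V$ of $x_0$, which may depend on $\alpha$.
\end{enumerate}
\end{df}

\begin{thm}\label{thm_C}
$\dot\Gen^\infty(\Omega)=\Gen^\infty(\Omega)$.
\end{thm}
\begin{proof}
The inclusion $\supseteq$ is clear. Let $u\in\dot\Gen^\infty(\Omega)$ and $K\csub\Omega$. Choose a compact neighbourhood $L\subseteq\Omega$ of $K$ and $M\in\N$ with $\norm{u_\eps}_L=O(\eps^{-M})$. Fix $\alpha$ and put $h=\eps^{1/(\abs\alpha+1)}$.

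Let $x_0\in K$, let $N$ be its exponent, and put $n=(N+1)(\abs\alpha+1)$, so that $h^n=\eps^{N+1}$. There is a ball $B(x_0,2r)\subseteq L$ on which the finitely many derivatives of $u_\eps$ of order $n$ are uniformly $O(\eps^{-N})$. As $h<r$ for small $\eps$, Lemma \ref{lem_Landau} gives
\[
\norm{\partial^\alpha u_\eps}_{B(x_0,r)}=O\big(h^{-\abs\alpha}(\eps^{-M}+\eps)\big)=O(\eps^{-M-1}).
\]
Finitely many of the open balls $B(x_0,r)$ cover $K$. Thus $\norm{\partial^\alpha u_\eps}_K=O(\eps^{-M-1})$, and $M$ does not depend on $\alpha$.
\end{proof}

\end{document}
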